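\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\SU{\mathrm{SU}}
\def\Spin{\mathrm{Spin}}
\def\U{\mathrm{U}}
\def\T{\mathrm{T}}
\def\E{\mathrm{E}}
\def\HH{\mathrm{H}}
\def\Gr{\mathrm{Gr}}
\def\ch{\operatorname{ch}}
\def\ZM{\mathbb{Z}}
\def\QM{\mathbb{Q}}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\SM{\mathbb{S}}
\def\HP{{\mathbb{H}\mathrm{P}}}
\def\CP{{\mathbb{C}\mathrm{P}}}
\def\Q{\mathcal{Q}}
\def\TT{\mathcal{T}}
\def\W{\mathcal{W}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\e{\varepsilon}
\def\const{\mathrm{const}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\title[Almost quaternion-Hermitian structures]{Non-homogeneous almost quaternion-Hermitian structures on homogeneous spaces}
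\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\Sp(n)\Sp(1)$-structures, not assumed to be homogeneous, on compact simply connected homogeneous spaces $G/H$ of non-zero Euler characteristic. A structure invariant under a maximal torus exists exactly on the Wolf spaces and on the complex quadrics of even dimension. We obtain the same list with no invariance assumption when $H$ is a maximal connected subgroup, in particular for irreducible symmetric spaces, and, up to finitely many possible exceptions, whenever $G$ is simple. A product of dimension $12$ shows that the list is not complete in general.

\medskip

\noindent 2020 {\it Mathematics Subject Classification}: Primary: 53C15, 53C30, 53C35. Secondary: 19L64, 57R15.

\smallskip

\noindent {\it Keywords}: Quaternion-Hermitian structures, homogeneous spaces, $K$-theory, root systems.
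\end{abstract}
\maketitle

\section{Introduction}

An almost quaternion-Hermitian structure on a manifold $M^{4n}$ consists of a Riemannian metric and a rank $3$ bundle $Q$ of skew-symmetric endomorphisms having local frames $I,J,IJ$, where $I$ and $J$ are anti-commuting complex structures. It amounts to a reduction of $\T M$ to $\Sp(n)\Sp(1)$.

Moroianu, Pilca and Semmelmann \cite{mps} determined the compact simply connected spaces $G/H$ with $\chi(G/H)\ne0$ which carry a {\em $G$-invariant} structure: they are the Wolf spaces \cite{w}, $\SM^2\times\SM^2$ and $\SO(7)/\U(3)$. Much less is known without invariance. The manifold has to be spin if $n$ is even \cite{mr}, and dimension $8$ was studied in \cite{cv,ccv}. Recently, answering a question of Moroianu, Goertsches, Konstantis, Loiudice and Solomadin \cite{gkls} showed that $\HP^n$ and $\CP^2$ are the only compact symmetric spaces of rank one which carry a structure. The analogous problem for almost complex structures on inner symmetric spaces of any rank was solved in \cite{gms}.

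In this paper we weaken the invariance assumption of \cite{mps} for all spaces, and remove it for almost all spaces with $G$ simple.

\begin{Theorem}\label{main}
Let $M=G/H$ be simply connected with $\chi(M)\ne0$, where $G$ is compact, connected and acts almost effectively. Consider the following list:
\begin{itemize}
\item the Wolf spaces;
\item the complex quadrics $\Q_{2n}=\SO(2n+2)/\SO(2)\times\SO(2n)$, $n\ge1$, including the presentation $\Q_6=\SO(7)/\U(3)$.
\end{itemize}
\begin{enumerate}
\item[(i)] $M$ has an almost quaternion-Hermitian structure invariant under a maximal torus of $G$ if and only if it is in the list.
\item[(ii)] If $H$ is a maximal connected subgroup of $G$, then $M$ has an almost quaternion-Hermitian structure, invariant or not, if and only if it is in the list.
\item[(iii)] There is an integer $n_0$ such that the conclusion of {\rm(ii)} holds for every $H$, provided that $G$ is simple and $\dim M>4n_0$.
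\end{enumerate}
\end{Theorem}

A few comments are in order. The two sporadic spaces of \cite{mps} are $\Q_2$ and $\Q_6$, so they belong to an infinite family. The necessity of the list in \cite{mps} follows from (i): for $n\ge3$ the group $\SO(2n)$ would act trivially on the fibre of an $\SO(2n+2)$-invariant $Q$, while its commutant on $\RM^{2n}\oplus\RM^{2n}$ does not contain $\HM$. Part (ii) covers all irreducible inner symmetric spaces, and thus extends \cite{gkls} to arbitrary rank.

One is led to expect that the conclusion of (ii) holds for every $G/H$. This is false:

\begin{Theorem}\label{exotic}
The $12$-dimensional homogeneous space
$$\SU(4)/\mathrm{S}(\U(1)\times\U(2)\times\U(1))\ \times\ \SM^2,$$
of Euler characteristic $24$, has an almost quaternion-Hermitian structure.
\end{Theorem}

This space has $b_2=3$, so it is not in the list, and by (i) none of its structures is invariant under a maximal torus. Our proof of (iii) gives no value for $n_0$. We do not know whether there are any exceptions with $G$ simple, nor whether there are only finitely many with $G$ non-simple.

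The proofs are organized as follows. Section \ref{prel} contains obstructions coming from index theory and $K$-theory. We prove (ii) by applying them to the pull-backs of $\T M$ to a few small manifolds. This settles (i) for symmetric spaces, and the remaining case of (i) is a problem on root systems, which we treat along the lines of \cite{mps}. For (iii) we let the rank of $G$ tend to infinity and take a $2$-adic limit. In the limit $Q$ behaves as if it were invariant under a torus, so that weights can be used again. Finally, the structure in Theorem \ref{exotic} is constructed first on a bundle stably isomorphic to $\T M$, whose Euler number is then adjusted.

\section{Preliminaries}\label{prel}

Let $M=G/H$ be as in Theorem \ref{main}, of positive dimension. Then $H$ is connected and contains a maximal torus $T$ of $G$. We write $\g=\h\oplus\m$ and use the following standard facts:
\begin{itemize}
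\item If $P\to X$ is a principal $H$-bundle whose extension to $G$ is trivial, then $P\times_H\m$ is the pull-back of $\T M$ by a map $X\to M$, and its sum with $P\times_H\h$ is trivial.
\item If $H\subset K\subset G$, the normal bundle of $K/H$ in $M$ is trivial.
\item If $\pi_1(G)$ is torsion-free, then $K(G/H)=R(H)\otimes_{R(G)}\ZM$, cf.\ \cite{p}.
\end{itemize}
We denote by $\ZM_2$ the $2$-adic integers. Top degree classes on closed oriented manifolds are identified with numbers.

We call a real bundle $\TT$ of rank $4n$ over a finite complex $X$ {\em quaternionic} if it is equipped with a reduction to $\Sp(n)\Sp(1)$. Let $Q$ be the associated rank $3$ bundle, and put
$$\e:=w_2(Q),\qquad u:=\tfrac14p_1(Q)\in H^4(X;\QM).$$
Then $w_2(\TT)=n\e$ by \cite{mr}. Moreover $\TT^\CM=\E\otimes\HH$ for locally defined bundles of ranks $2n$ and $2$ (cf.\ \cite{sa}), with $\ch\HH=2\cosh\sqrt u$. If $\e=0$, these bundles exist globally and $u=-c_2(\HH)$. More generally, if $\e$ is the reduction of an integral class $c$, there are complex bundles $E'$ and $W$ such that
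\begin{equation}\label{W}
\TT^\CM=E'\otimes W,\quad \operatorname{rk}W=2,\quad c_1(W)=c,\quad u=\tfrac14c^2-c_2(W),
\end{equation}
see \cite[Section 3]{gkls}. We define classes $S_k$ and $s_k$ of degree $4k$ by
$$\ch\TT^\CM=4n+2S_1+\frac{S_2}6+\frac{S_3}{180}+\dots,\qquad \ch\E=2n+s_1+\frac{s_2}{12}+\frac{s_3}{360}+\dots$$
Thus $S_1=\frac12p_1(\TT)$, and division by $2\cosh\sqrt u$ gives
\begin{equation}\label{s}
\begin{gathered}
s_1=S_1-nu,\qquad s_2=S_2-6uS_1+5nu^2,\\
s_3=S_3-15uS_2+75u^2S_1-61nu^3.
\end{gathered}
\end{equation}

\begin{Lemma}\label{euler}
The rational Euler class of $\TT$ is a universal polynomial with coefficients in $\ZM[\frac12]$ in $u$ and the Pontryagin classes of $\TT$. For $n=3$ it equals, up to sign,
$$\tfrac16(S_1^3-3S_1S_2+2S_3)+u(S_1^2-3S_2)+14u^2S_1-44u^3.$$
\end{Lemma}
\begin{proof}
Let $\pm a_i$ and $\pm y$ be the formal roots of $\E$ and $\HH$, so that $u=y^2$ and $s_k=\sum a_i^{2k}$. The Euler class is $\pm\prod(a_i^2-u)$, and the total Pontryagin class is $\prod(1+(a_i+y)^2)(1+(a_i-y)^2)$. If $\sigma_k$ are the elementary symmetric functions of the $a_i^2$, then $p_k-2\sigma_k$ is an integral polynomial in $u,\sigma_1,\dots,\sigma_{k-1}$. This proves the first claim. For $n=3$, the first three power sums of the $a_i^2-u$ are, by \eqref{s},
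$$S_1-6u,\qquad S_2-8uS_1+24u^2,\qquad S_3-18uS_2+96u^2S_1-240u^3,$$
and Newton's formula gives the second claim.
\end{proof}

The next lemma is an integrality condition of the kind used in \cite{cv,ccv}. From now on $x$ denotes the hyperplane class of a complex projective space or of a quadric, unless otherwise stated.

\begin{Lemma}\label{index}
Let $X$ be a closed oriented $8$-manifold with $\hat A(X)=0$, and put $q:=\frac12p_1(X)$. A quaternionic bundle over $X$ with $\e=w_2(X)$ satisfies
\begin{equation}\label{cong}
u^2\equiv qu,\qquad S_2-qS_1\equiv6u(S_1-nu)\qquad\pmod{24}.
\end{equation}
In particular:
\begin{enumerate}
\item[a)] If $X=\SM^8$, then $\ch_4\TT^\CM$ is divisible by $4$.
\item[b)] If $X=\Q_4$, $\e=0$, $u=jx^2$, $S_1=lx^2$ and $S_2-qS_1=-12$, then $j\equiv1\pmod4$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\e=w_2(X)$, the tensor products of the local half-spin bundles with $\HH$ and with $\E$ exist globally. They have quaternionic structures, because the half-spin representations of $\Spin(8)$ are real. The indices $\frac1{12}(u^2-qu)$ and $\frac1{12}(s_2-qs_1)$ of the twisted Dirac operators are therefore even. By \eqref{s},
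$$s_2-qs_1+n(u^2-qu)=S_2-qS_1-6u(S_1-nu),$$
which proves \eqref{cong} and a). On $\Q_4$ we have $q=x^2$ and $x^4=2$. In b), the classes $u$ and $S_1$ are integral and $x^2$ is indivisible, so $j,l\in\ZM$. The second congruence shows that $j$ is odd, and the first one that $4$ divides $j(j-1)$.
\end{proof}

The evaluation at $-1$ in the following lemma is the idea by which complex projective spaces are excluded in \cite{gkls}. We give a short proof.

\begin{Lemma}\label{cp}
Let $\TT$ be a quaternionic bundle over $\CP^k$ with $\e\ne0$. Suppose that $\TT^\CM=P(L)$ in $K(\CP^k)$, where $L$ is the hyperplane bundle and $P$ is an integral Laurent polynomial invariant under $L\mapsto L^{-1}$. Then $2^{k+1}$ divides $P(-1)$.
\end{Lemma}
\begin{proof}
We have $K(\CP^k)=\ZM[t]/(t^{k+1})$ with $t=L-1$. Taking $c=x$ in \eqref{W}, we see that $W-2$ is $t$ times a unit. The ring $A:=K(\CP^k)/(W)$ thus has order $2^{k+1}$, and $t$ is twice a unit in $A$. Hence $A/2A=\ZM/2$ and $A=\ZM/2^{k+1}$. As $W^*=WL^{-1}$, conjugation induces an automorphism of $A$, which must be the identity. So $L=L^{-1}$ in $A$, and $t(L+1)=0$ gives $2L=-2$. It follows that $0=P(L)=P(-1)$ in $A$.
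\end{proof}

\begin{Lemma}\label{odd}
Let $X$ have cells of even dimension only, and let $L$ be a line bundle whose Chern class $x$ satisfies $x^6\not\equiv0\pmod2$. If a quaternionic bundle over $X$ has $\e=0$ and $u=jx^2$ with $j$ odd, then $1+L^2$ divides $\TT^\CM$ in $K(X)\otimes\ZM_2$.
\end{Lemma}
\begin{proof}
With $z:=L+L^{-1}-2$, comparison of Chern characters gives
$$\HH=2+jz+\frac{j(j-1)}{12}z^2+\frac{j(j-1)(j-4)}{360}z^3+\dots$$
The lowest term of the Chern character of a class in $K(X)$ is integral, and $x^4,x^6$ are non-zero modulo $2$. So the coefficient of $z^2$, and then that of $z^3$, are $2$-adic integers. Thus $j\equiv1\pmod8$, and $j=s^2$ for a unit $s\in\ZM_2$. Then $\HH$ is the limit of $L^a+L^{-a}$ for odd integers $a\to s$. These classes lie in the closed ideal generated by $1+L^2$.
\end{proof}

\section{The classification}

In this section we prove parts (i) and (ii) of Theorem \ref{main}. The Wolf spaces and $\SO(7)/\U(3)$ have $G$-invariant structures \cite{w,mps}, so all existence statements follow from:

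\begin{Proposition}
The quadric $\Q_{2n}$ has an almost quaternion-Hermitian structure invariant under $\U(n+1)\subset\SO(2n+2)$.
\end{Proposition}
\begin{proof}
On $\CM^{n+1}\oplus(\CM^{n+1})^*$ consider the non-degenerate $\U(n+1)$-invariant bilinear forms
$$b_t((z,w),(z',w')):=w(z')+t\,w'(z),\qquad t\in\CM,\ |t|=1.$$
Every line $\ell$ in the quadric $\{w(z)=0\}$ lies in the hyperplane $\ell^t:=\ker b_t(\ell,\cdot)$. The bundles $D_t:=\mathrm{Hom}(\ell,\ell^t/\ell)$ form a smooth family, so they are equivariantly isomorphic. Now $D_1=\T\Q_{2n}$, while $b_{-1}$ induces on $D_{-1}$ a non-degenerate skew form with values in $\ell^{-2}$. Its polar decomposition with respect to an invariant Hermitian metric yields an invariant reduction to $\Sp(n)\U(1)$.
\end{proof}

The following obstruction will also be needed in Section \ref{large}. Real Grassmannians are always oriented, and $V$ denotes the tautological bundle.

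\begin{Proposition}\label{grass}
No quaternionic bundle is stably isomorphic to the tangent bundle of $\Gr_a(\HM^{a+b})$ for $a,b\ge2$, of $\Gr_a(\CM^{a+b})$ for $a,b\ge4$, or of $\Gr_a(\RM^{a+b})$ for $a,b\ge5$.
\end{Proposition}
\begin{proof}
The tautological bundle $\gamma$ of $\HP^2$ has $\ch\gamma=2+q+q^2/12$, where $q$ generates $H^4(\HP^2;\ZM)$. In the first two cases there are two maps from $\HP^2$ to the Grassmannian, pulling $V$ back to the sum of a trivial bundle with $\gamma$ and with $\gamma^\perp$ respectively. For these pull-backs,
$$\TT^\CM=4n+2(b-a)\xi-\mu\xi^2,\qquad \xi=\pm(\gamma-2),$$
with $\mu=1$ in the quaternionic and $\mu=2$ in the complex case. Thus $S_1=\pm(b-a)q$ and $S_2-qS_1=-6\mu$. As $u$ is a linear combination of $c_1(V)^2$ and $\ch_2V$, its pull-backs are $\pm kq$ for some integer $k$. By \eqref{cong}, $k\equiv k^2\equiv-k\pmod{24}$. So $12$ divides $k$, and the second congruence gives $6\mu\equiv0\pmod{24}$, which is false.

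In the real case we use in the same way the two maps from $\Q_4=\Gr_2(\RM^6)$ defined by the tautological plane bundle and by its complement. Here
$$\TT^\CM=4n+(b-a)\xi-\xi^2,\qquad\ch\xi=\pm(x^2+x^4/12),$$
so $S_1$ is a multiple of $x^2$ and $S_2-qS_1=-12$. Since $u$ is a multiple of $p_1(V)$, its pull-backs are $\pm jx^2$. The class $\e$ is either $w_2(V)$ or $0$. In the first case \eqref{W} gives $j\equiv-j\equiv\frac14\pmod\ZM$. In the second, Lemma \ref{index} b) gives $j\equiv-j\equiv1\pmod4$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
By \cite{bs}, $M$ is an irreducible inner symmetric space or is of one of the types $G_2/A_2$, $F_4/A_2A_2$, $E_6/A_2A_2A_2$, $E_7/A_2A_5$, $E_8/A_8$, $E_8/A_2E_6$, $E_8/A_4A_4$. We discard the spaces in the list, those of Proposition \ref{grass}, and those whose dimension is not divisible by $4$. For each remaining space we assume that $\T M$ is quaternionic and derive a contradiction.

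\smallskip
{\bf Case 1.} {\em Spheres and the remaining Grassmannians.} The spheres $\SM^{4n}$, $n\ge2$, are excluded by Lemma \ref{euler}. For the other spaces we apply Lemma \ref{cp} to the standard subspaces below, on which $w_2(M)$, and hence $\e$, is non-zero:
$$\begin{array}{l|l|l}
M&\CP^k&P(-1)\\ \hline
\CP^{2n},\ n\ge3\text{ odd}&\CP^{2n}&-4(n+1)\\
\Gr_3(\CM^{b+3}),\ b\ge4,\ 2\mid b&\CP^b&2(b+2)\\
\Gr_3(\RM^{b+3}),\ b\ge8,\ 4\mid b&\CP^{b/2}\subset\Q_b&-(b+4)
\end{array}$$
In each row $0<|P(-1)|<2^{k+1}$. For even $n$, $\CP^{2n}$ violates $w_2=n\e$.

\smallskip
{\bf Case 2.} {\em $\Sp(k)/\U(k)$ with $k=3,4$ or $k\ge7$, and $\SO(2k)/\U(k)$ with $k=5$ or $k\ge8$.} The holomorphic tangent bundle is $\mathrm{Sym}^2V$, respectively $\Lambda^2V$, where $V$ now has rank $k$ and $V\oplus V^*$ is trivial. With $\eta:=V-k=-\eta^*$ we get in both cases
$$\T M^\CM=4n+\eta^2.$$
Put $h:=\frac12c_1(V)$. The integral cohomology groups of degrees $2$ and $4$ are generated by $2h$ and $2h^2$ in the symplectic case, and by $h$ and $h^2$ in the orthogonal case. Write $u=jh^2$. There are maps $\Gr_a(\CM^k)\to M$ pulling $V$ back to $U\oplus(U^\perp)^*$, where $U$ is tautological. They send $\eta$ to $U-U^*$ and $h$ to $c_1(U)$.

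In the orthogonal case $\e=0$, since otherwise Lemma \ref{cp} on $\CP^{k-1}$ would show that $2^k$ divides $4n=k(k-1)$. In the symplectic case \eqref{W} shows that $j$ is an integer, which is odd exactly when $\e\ne0$. In both cases $j\in\ZM$, and $\e$ vanishes on the Grassmannians $\Gr_a(\CM^k)$.

Let $k\ge4$. On $\Gr_2(\CM^4)=\Q_4$ we have
$$\ch\eta^2=4x^2+\tfrac43\bigl(x^4-3x^2c_2(U)\bigr),\qquad x^2c_2(U)=1,$$
so $S_1=2x^2$ and $S_2=-8$. By Lemma \ref{index} b), $j$ is odd. If $k\ge7$, we apply Lemma \ref{odd} on $\CP^6$ and send $L$ to $i\in\ZM[i]/(1-i)^7$. We find that $16$ divides $4n-4$. Since $n=5$ for $\Sp(4)/\U(4)$ and for $\SO(10)/\U(5)$, we have
\begin{equation}\label{n1}
n\equiv1\pmod4\qquad\text{whenever }k\ge4.
\end{equation}

In the symplectic case, consider
$$X=\Q_3\times\SM^2\longrightarrow\Sp(2)/\U(2)\times\Sp(1)/\U(1)\subset M,$$
where the map has degree $2$ on the second factor. If $z$ generates $H^2(\SM^2;\ZM)$, then $x^3z=2$, $q=x^2/2$, and $c:=c_1(V)=x+2z$. As $j$ is odd, $\e=w_2(X)$. From $\ch\eta=c-x^3/12$ and $u=jc^2/4$ we compute
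$$S_1=c^2/2,\qquad S_2=-4,\qquad qS_1=2,\qquad uS_1=2j,\qquad u^2=j^2.$$
Now \eqref{cong} gives $n\equiv3\pmod4$, contradicting \eqref{n1}.

In the orthogonal case, restrict to $X=\SO(10)/\U(5)$, and let $L$ be the square root of $\det V$. The mod $2$ cohomology of $X$ has a simple system of generators $e_1=h,e_2,e_3,e_4$ with $e_1^2=e_2$ and $e_2^2=e_4$. So $h^6\ne0$ modulo $2$, and Lemma \ref{odd} applies. Define a homomorphism from the representation ring of the double cover of $\U(5)$ to $\ZM[i]/(16)$ by
$$(V,\Lambda^2V,\Lambda^3V,\Lambda^4V,L)\longmapsto(7,2,-6,-3,i).$$
It sends $V^*,\Lambda^2V^*,\Lambda^3V^*$ to $3,6,-2$. The fundamental representations of $\Spin(10)$, of dimensions $10,45,120,16,16$, are thus sent to $10,29,40,0,0$. These numbers agree modulo $16$, so the homomorphism descends to $K(X)$. It kills $1+L^2$ and sends $4n+\eta^2$ to $4n+4$. Again $n\equiv3\pmod4$, contradicting \eqref{n1}.

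It remains to treat $\Sp(3)/\U(3)$. This space is spin and $n=3$, so $\e=0$ and $u=lc_2$ with $l\in\ZM$, where $c_i:=c_i(V)$. The relations $c_1^2=2c_2$, $c_2^2=2c_1c_3$, $c_3^2=0$ and $c_1c_2c_3=1$ give $S_1=c_2$, $S_2=-c_2^2$, $S_3=-7$ and $c_2^3=2$. By Lemma \ref{euler}, $\pm\chi(M)=-1+8l+28l^2-88l^3$ is odd, whereas $\chi(M)=8$.

\smallskip
{\bf Case 3.} {\em $F_4/B_4$, $E_6/D_5T^1$, $E_8/A_8$ and $E_8/A_4A_4$.} We use Lemma \ref{index} a). On a projective line $\SM^8$ in the Cayley plane $F_4/B_4$ we have $p_2=\pm6$ by \cite[\S19]{bh}, so $\ch_4\TT^\CM=\pm1$. The Cayley plane is a totally real submanifold of half dimension in $E_6/D_5T^1$, for which we therefore get $\pm2$. For $r=9$ and $r=5$ there is an $\SU(r)$-bundle $V$ over $\SM^8$ with $\ch_4V=1$. Since $\pi_7(E_8)=0$, it defines a map to $E_8/A_8$, respectively $E_8/A_4A_4$, with $\ch_4\TT^\CM=-\ch_4(V\otimes V^*)=-2r$. None of these numbers is divisible by $4$.

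\smallskip
{\bf Case 4.} {\em $E_8/D_8$.} Recall from \cite{bsa} that $\pi_i(E_8)=0$ for $3<i<15$ and $\pi_{15}(E_8)=\ZM$. Under $\Spin(8)\times\Spin(8)$, with the usual notation for vector and half-spin representations,
$$\h=\mathfrak{so}(8)\oplus\mathfrak{so}(8)\oplus (V_1\otimes V_2),\qquad\m=(\Delta_1^+\otimes\Delta_2^+)\oplus(\Delta_1^-\otimes\Delta_2^-).$$
To a $\Spin(8)$-bundle over $\SM^8$ we attach the triple $(a,b,c)$ of the values of $\ch_4$ on $V,\Delta^+,\Delta^-$. The tangent bundle gives $\pm(0,1,-1)$, so by triality and additivity all integral triples with sum zero occur. Two such bundles define an $E_8$-bundle over $\SM^8\times\SM^8$. It is trivial on $\SM^8\vee\SM^8$, so it comes from an element of $\pi_{15}(E_8)$. Its adjoint bundle has $\ch_8=a_1a_2+b_1b_2+c_1c_2$. This number defines a non-zero, hence injective, homomorphism on $\pi_{15}(E_8)$. The triples $(1,-1,0)$ and $(1,1,-2)$ thus give a trivial $E_8$-bundle, and a map $\SM^8\times\SM^8\to M$ with $\ch_8\TT^\CM=-1$. But here $\e=0$ and $u=0$, so $\ch_8\TT^\CM=2\ch_8\E$ is even.

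\smallskip
{\bf Case 5.} {\em $F_4/A_2A_2$.} The two factors have Dynkin indices $1$ and $2$, and $n=9$. For $m=-8$ and $m=4$, the class $m(\gamma-2)$ on $\HP^2$ has $c_4=\binom m2\in6\ZM$. We can kill $c_4$ by adding a class pulled back from $\SM^8$, and obtain $\SU(3)$-bundles $V_m$ with $\ch V_m=3+mq+m^2q^2/12$. The $F_4$-bundle defined by $(V_{-8},V_4)$ is trivial, since $-8+2\cdot4=0$ and $\pi_7(F_4)=0$, cf.\ \cite{mi}. For the resulting map $\HP^2\to M$,
$$\TT^\CM=54-V_{-8}V_{-8}^*-V_4V_4^*,\qquad S_1=12q,\qquad S_2=-720.$$
With $u=kq$, $k\in\ZM$, the second congruence in \eqref{cong} becomes $k^2\equiv2\pmod4$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Suppose that $M$ has a $T$-invariant structure, and let $\W$ be the set of weights of $\m^\CM$. These are roots of $\g$ and have multiplicity one. The torus fixes a complex structure $I$ in the fibre of $Q$ at the origin, and acts on $I^\perp$ with some weight $v$. If $\W_+$ is the set of weights of $(\m,I)$, then $\W=\W_+\sqcup-\W_+$. A complex structure $J\in I^\perp$ preserves no $I$-complex line, and maps the weight space of $\gamma$ to that of $v-\gamma$ (cf.\ \cite{mps,gl}). So $\W_+$ is the disjoint union of $n$ {\em pairs} $\{\gamma,\gamma'\}$ with $\gamma+\gamma'=v$. In particular $v\ne0$, and
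\begin{equation}\label{prod}
2\langle\gamma,v\rangle=|v|^2+|\gamma|^2-|\gamma'|^2.
\end{equation}

Assume first that $G$ is not simple. Each simple factor has a root in $\W_+$. If every pair consisted of roots of a single factor, $v$ would vanish. So $v$ has components in two factors, and these components determine the pair. Thus $n=1$ and $M=\SM^2\times\SM^2=\Q_2$.

If $G$ is simple and $[\m,\m]\subset\h$, we apply (ii). Otherwise three elements of $\W$ have sum zero. By \eqref{prod}, this forces some pair to consist of a long root $\gamma$ and a short root $\gamma'$.

If $G=G_2$, then $H=T$ for dimensional reasons. Taking the square lengths of the roots to be $1$ and $3$, we have $|v|^2\in\{1,4,7\}$, so $v$ is not a sum of two long roots. The three long roots in $\W_+$ then have the same product with $v$. They lie on a line and on a circle, which is absurd.

In the other cases we take the square lengths to be $1$ and $2$. Then $|v|^2\in\{1,3,5\}$, and again $v$ is not a sum of two long roots.

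If $|v|^2=5$, all products of $v$ with $\W$ are $\pm2$ or $\pm3$, and no three of them have sum zero.

If $|v|^2=1$, then $v$ and $v+\gamma'$ are roots, $\gamma'\perp v$, and by \eqref{prod} every element of $\W$ having positive product with $v$ lies in $\W_+$. Since $0\notin\W_+$, it follows that $v$ is a root of $\h$. Then $v+\gamma'\in\W_+$, and its partner $-\gamma'$ lies in $\W_+$, a contradiction.

If $|v|^2=3$, the product with $v$ equals $2$ on the long roots of $\W_+$, and $1$ or $\frac32$ on the short ones. The triple with sum zero therefore yields short roots $a,b\in\W_+$ with $\langle a,v\rangle=\langle b,v\rangle=1$ such that $a+b\in\W_+$ is long. With $c:=v-a-b$, the roots $a,b,c$ are orthonormal, and they lie in $\W_+$ together with their pairwise sums. Hence $G$ is of type $B_k$ or $F_4$. If its rank were at least $4$, there would be a short root $d$ orthogonal to $a,b,c$ such that $a+d$ is a root. As $d\perp v$, it would be a root of $\h$, and $a+d$ would be a long element of $\W$ having product $1$ with $v$. So $G$ is of type $B_3$. Its remaining roots, the differences of $a,b,c$, are orthogonal to $v$, and thus $M=\SO(7)/\U(3)$.
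\end{proof}

\section{Groups of large rank}\label{large}

Suppose that Theorem \ref{main} (iii) fails. Then there is a sequence $M_i=G_i/H_i$ of almost quaternion-Hermitian spaces outside the list, with $G_i=G(N_i)$ and $N_i\to\infty$, where $G(N)$ is one of the families $\U(N)$, $\SO(N)$, $\Sp(N)$. Here we have replaced $\SU(N)$ by $\U(N)$ for convenience. We pass to subsequences whenever needed, and often omit the index $i$.

By \cite{bs}, $H$ is a product of {\em blocks} of the form $\U(a)$ or $G(b)$. In the orthogonal case at most one $b$ is odd, and we regard $\SO(2)$ as $\U(1)$. Let $x_1,x_2,\dots$ be the standard coordinates of $T$, adapted to the blocks.

Fix a lattice $\Lambda$ with basis $t_1,\dots,t_r$, and put $\|\sum\lambda_jt_j\|:=\sum|\lambda_j|$. Let
$$\hat R:=\ZM_2[[e^{t_1}-1,\dots,e^{t_r}-1]].$$
This is a compact local ring, with maximal ideal $\n$. By Mahler's theorem it is the ring of $\ZM_2$-valued measures on $\Lambda\otimes\ZM_2$, and $e^\lambda$ is the Dirac measure at $\lambda$.

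A {\em substitution} assigns, for each $i\ge1$, elements of $\Lambda$ to the coordinates of the torus of $G_i$, subject to two conditions: some coordinate is sent to $0$, and each non-zero element of $\Lambda$ occurs among the images of the weights of the standard representation with multiplicity divisible by $2^i$.

\begin{Lemma}\label{limit}
Suppose that under a substitution the characters of $\m_i^\CM$ converge in $\hat R$ to a finite sum $\tau=\sum_{\|\lambda\|\le2}\tau_\lambda e^\lambda$ having an odd coefficient. Then there is a non-zero $v\in\Lambda\otimes\ZM_2$ such that
\begin{equation}\label{alt}
\sum_{s\in\ZM_2}(-1)^s\tau_{\lambda+sv}=0\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
If the pull-back of $\e$ to $G_i/T$ is the reduction of a weight $c_i$, one may assume that the images of the $c_i$ are congruent to $v$ modulo $2$. Moreover, the support of $\tau$ does not contain five elements of norm $2$ involving pairwise disjoint sets of variables $t_j$.
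\end{Lemma}
\begin{proof}
In the orthogonal case we replace $G$ by $\Spin(N)$. The sum of the images of the coordinates lies in $2\Lambda$, so the substitution extends to the weight lattice. In all cases we get ring homomorphisms $\varphi_i:R(T)\to\hat R$.

We claim that $\varphi_i(\rho)\equiv\dim\rho\pmod{\n^i}$ for $\rho\in R(G)$. In any commutative ring, a congruence modulo an ideal $\mathfrak a\ni2$ implies a congruence of $2^{i-1}$-th powers modulo $\mathfrak a^i$. Apply this to the generating polynomial $\prod(1+e^\lambda X)$ of the exterior powers of the standard representation. Apply it also to the spin or half-spin characters, whose images are powers of $2$ times products of $2^{i-1}$-th powers of elements $e^\lambda+2+e^{-\lambda}$. These representations, together with $\det^{-1}$ for $\U(N)$, generate $R(G)$, and the claim follows.

On $G/T$, the class $\e$ lifts to a weight $c_i$, and \eqref{W} gives
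$$\TT^\CM=E'W,\qquad\psi^2W=W^2-2e^{c_i}.$$
Lift $E'$ and $W$ to $R(T)$ and apply $\varphi_i$. The two relations then hold modulo $\n^i$. By compactness we obtain in the limit $c\in\Lambda\otimes\ZM_2$ and an element $W\in\hat R$ of augmentation $2$ which divides $\tau$ and satisfies $\psi^2W=W^2-2e^c$. By Lemma \ref{rigid}, $1+e^v$ divides $\tau$ for some $v\equiv c\pmod2$. As $\tau$ has an odd coefficient, $v\ne0$.

The measure $\tau$ thus annihilates all locally constant functions $f$ with $f(\cdot+v)=-f$. For large $k$, one such function equals $(-1)^s$ on $\lambda+sv+2^k\Lambda\otimes\ZM_2$, $s\in\ZM_2$, and vanishes elsewhere. This proves \eqref{alt}.

In particular, no line with direction $v$ meets the support of $\tau$ in exactly one point. So $v$ is proportional to a difference of two points of the support, and involves at most four variables. A point of norm $2$ involving none of these variables would be alone on its line. This proves the last statement.
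\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
In the substitutions below, unspecified coordinates are sent to $0$. By passing to a subsequence we arrange that enough coordinates are available, and that $n$, $N$ and the relevant block sizes converge in $\ZM_2$. By the proof of Lemma \ref{limit}, $\tau$ is a constant minus the limit of the characters of $\h^\CM$.

\smallskip
{\bf Step 1.} {\em If $G$ is orthogonal or symplectic, the unitary blocks have bounded size.} Otherwise, inside one large unitary block, send one coordinate to $t_j$ and $2^i-1$ coordinates to $-t_j$, for $j=1,\dots,5$. Then
$$\tau=\const+\Bigl(\sum_j(e^{t_j}-e^{-t_j})\Bigr)^2.$$
The five elements $2t_j$ have coefficient $1$, contradicting Lemma \ref{limit}.

\smallskip
{\bf Step 2.} {\em The number of blocks other than $\U(1)$ and $\Sp(1)$ is bounded.} Merging two blocks of the same kind gives a subgroup $K$ such that $K/H$ is a Grassmannian. By Proposition \ref{grass}, there is at most one block $\U(a)$ with $a\ge4$, at most one $\SO(b)$ with $b\ge5$, and at most one $\Sp(b)$ with $b\ge2$. Suppose that one of $\U(2)$, $\U(3)$, $\SO(4)$ occurs unboundedly often. Send the first two coordinates of one such block to $(t_1,t_2)$, those of $2^i-1$ blocks to $(t_1,0)$, and those of $2^i-1$ further blocks to $(t_2,0)$. Do the same for four more pairs of variables. Then $t_1-t_2,\dots,t_9-t_{10}$ have coefficient $-1$ in $\tau$, contradicting Lemma \ref{limit}.

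\smallskip
{\bf Step 3.} {\em The size of the largest block tends to infinity.} Suppose that it is bounded. Let $K$ be obtained from $H$ by merging the $l$ blocks $\U(1)$ into $\U(l)$ and the $k$ blocks $\Sp(1)$ into $\Sp(k)$. By Step 2, $\dim K/H=l(l-1)+2k(k-1)$ grows quadratically with $N$. So for large $N$ there is a prime $p>2N$ with $4p\le\dim K/H$.

The rational Pontryagin class of $M$ is $\prod(1+\alpha^2)^{-1}$, where $\alpha$ runs over the positive roots of $H$. It is invariant under the Weyl group of $K$, and thus comes from $G/K$. Polynomials in the Pontryagin classes therefore vanish in degrees above $\dim M-4p$. By Lemma \ref{euler}, the pull-back of the Euler class of $M$ is divisible by $u^p$ in the torsion-free ring $H^*(G/T;\ZM[\frac12])$. This ring is generated by the $x_j$, and $x_j^{2N}=0$, so $u^p\equiv0\pmod p$. Since $\T M$ pulls back to a summand of $\T(G/T)$, the prime $p$ divides $\chi(G/T)$. But this is the order of the Weyl group of $G$, which has no prime factor larger than $N$.

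\smallskip
{\bf Step 4.} We now have $H=H_0\times G(N-m)$ with $N-m\to\infty$, where $H_0\subset K:=G(m)$ has blocks of bounded size. By part (ii), $H_0\ne K$. Select some blocks of $H_0$, send their coordinates to distinct variables $t_j$, and send $2^i-1$ coordinates of the large block to each $t_j$. Let $\nu$ be the limit of $N$, and let $V$ and $\kappa$ be the limits of the characters of the standard representation of $K$ and of $(\mathfrak k/\h_0)^\CM$. The standard character of the large block tends to $\nu-V$, or to $2\nu-V$ in the symplectic case. Hence
\begin{equation}\label{tau}
\tau=\begin{cases}\nu(V+V^*)-2VV^*+\kappa&\text{for }\U(N),\\
\nu V-V^2+\kappa&\text{for }\SO(N),\\
2\nu V-V^2+\kappa&\text{for }\Sp(N).\end{cases}
\end{equation}
A root $\pm t_j\pm t_k$ of $K$, $j\ne k$, has coefficient $-2$ if it is a root of $H_0$, and $-1$ otherwise. If $m$ were unbounded, selecting at least two blocks, of total rank at least $10$, would contradict Lemma \ref{limit}. We may thus assume that $m$ and $H_0$ are fixed, and we select all blocks of $H_0$.

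\smallskip
{\bf Step 5.} {\em The unitary and symplectic cases.} If $m=1$, then $M=\Sp(N)/\U(1)\times\Sp(N-1)$ has dimension $4N-2$. So $m\ge2$. As $H_0\ne K$, some coefficient of $\tau$ is $-1$, and Lemma \ref{limit} applies. Since $\tau_0=-2m$, equation \eqref{alt} at $\lambda=0$ shows that $v$ is proportional to an element of the support, which we may take to be $t_1\pm t_2$ or $t_1$. In the first case the same equation forces $m=2$, and $t_1\pm t_2$ has to be a root of $H_0$. In the second case we also get $m=2$, since otherwise $t_2-t_3$ is alone on its line.

For $m=2$, the dimension of $M$ is divisible by $4$ only if $G=\Sp(N)$ and $H_0$ is $\U(1)^2$ or $\Sp(1)^2$. Thus $v=st_1$ with $s\in\ZM_2$. If $s$ were even, \eqref{alt} at $0$ would involve only $\tau_0=-4$ and $\tau_{\pm2t_1}\in\{0,-1\}$, which is impossible. So $v\equiv t_1\pmod2$. Here $\e$ is the reduction of a character of $H$, which we use as $c_i$. It follows that $H_0=\U(1)^2$ and $\e=x_1$.

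Put $k:=2\lfloor N/2\rfloor-1$. Placing a complex line of $\CM^{k+1}=\HM^{\lfloor N/2\rfloor}$ in two orthogonal copies of this space inside $\HM^N$ defines a map $\CP^k\to M$ which sends $x_1$ and $x_2$ to the same generator. By the formula for the isotropy character underlying \eqref{tau}, $P(-1)=-8N-16+8$. Lemma \ref{cp} shows that $2^{N-1}$ divides $8(N+1)$, which is false for large $N$.

\smallskip
{\bf Step 6.} {\em The orthogonal case.} Here $m\ge3$, $r=\lfloor m/2\rfloor$, and each $2t_j$ has coefficient $-1$. By \eqref{alt}, $v$ is proportional to a vector $w\in\Lambda$ which, for every $j$, is proportional to some non-zero $2t_j-\mu$ with $\|\mu\|\le2$. Hence $|w_j|\ge\sum_{k\ne j}|w_k|$ for all $j$. So either $r=1$, or $r=2$ and we may take $w=t_1\pm t_2$. In the latter case the line through $\lambda=t_1\mp t_2$ meets the support only in $\lambda$ and $\lambda\pm w$, and $\tau_{\lambda+w}=\tau_{\lambda-w}=-1$. By \eqref{alt}, $\tau_\lambda$ is even, so $\lambda$ is a root of $H_0$.

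If $m=4$, it follows that $H_0=\U(2)$ and $\dim M\equiv2\pmod4$. If $m=3$ or $m=5$, it follows that $H_0\subset\SO(m-1)$. Then $M$ is the sphere bundle of a vector bundle of rank $N-m+1$ over $\SO(N)/H_0\times\SO(N-m+1)$. For large $N$, both $u$ and the Pontryagin classes of $M$ come from the base. Lemma \ref{euler} gives $\chi(M)=0$, and this contradiction completes the proof.
\end{proof}

\section{An exceptional space}

Let $Z$ be the manifold of flags $\ell\subset P\subset\CM^4$ with $\dim\ell=1$ and $\dim P=3$, and let $M:=Z\times\SM^2$. Put $A:=\ell^*$, $B:=\CM^4/P$ and $L:=AB$. In this section $x:=c_1(A)$, $y:=c_1(B)$, and $z$ generates $H^2(\SM^2;\ZM)$. As $Z$ is a hypersurface of bidegree $(1,1)$ in $\CP^3\times\CP^3$, we have $x^4=y^4=0$ and $x^3y^2=x^2y^3=1$ on $Z$, and $\T M$ is stably the realification of the class
$$D_0:=4A+4B-L-1$$
of rank $6$. Let $\zeta\in K(\SM^2)$ be the class with $\ch\zeta=z$. It satisfies $\zeta^2=0$ and $\zeta^*=-\zeta$.

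\begin{Lemma}\label{stable}
For each $m\in\ZM$ there is a quaternionic bundle of rank $12$ over $M$, stably isomorphic to $\T M$, with $u=\frac14(x+y+2mz)^2$.
\end{Lemma}
\begin{proof}
Let $L_m=L(1+2m\zeta)$ be the line bundle with Chern class $x+y+2mz$. Let $\mathcal S\subset K(M)$ be the subgroup generated by the bundles carrying a non-degenerate $L_m$-valued skew form. It contains all classes $\xi+\xi^*L_m$. It also contains
$$\delta:=\zeta(A-1)^3(B-1)^2.$$
Indeed, $\delta$ is the pull-back of a generator of $\tilde K(\SM^{12})$ by a map of degree one. This generator is symplectic, and $L_m$ is trivial on a disc, so we can add $\delta$ to a large multiple of $1+L_m$ by regluing along the boundary of the disc. Let $\mathcal N$ be the group of classes $\xi-\xi^*$, whose realifications vanish. We claim that $D_0\in\mathcal S+\mathcal N$.

We first compute in $K(Z)/(1+L)$, where $B=-A^{-1}$. The rank $2$ bundle $U=P/\ell=4-A^{-1}-B$ satisfies $U=U^*\det U$, which gives $4=-4A^2$. So $s:=A+A^{-1}$ satisfies $4s=0$. From $(A-1)^4=0$ we get $(s-2)^2=0$, that is, $s^2=-4$. Hence
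$$(A-1)^3(B-1)^2=(A-1)(s^2-4)=8-8A.$$
Now work modulo $\mathcal S+\mathcal N$. For $\xi\in K(Z)$ we have $\zeta\xi\equiv\zeta L\xi^*$ and $\zeta\xi\equiv-\zeta\xi^*$. Therefore $\zeta(1+L)K(Z)\equiv0$, $2\zeta\equiv0$ and $\zeta A\equiv\zeta B$, and the above gives $0\equiv\delta\equiv-8\zeta A$. With $F:=4A-1$ we obtain
$$D_0=F+F^*L_m-2m\zeta(4B-L)\equiv-8m\zeta A\equiv0,$$
as claimed.

If $D$ carries a non-degenerate $L_m$-valued skew form, then so does its complement $D\oplus C\oplus C^*L_m$ in a multiple of $1+L_m$, where $D\oplus C$ is trivial. An element of rank $6$ of $\mathcal S$ is therefore of the form $D-k(1+L_m)$, with $D$ such a bundle. If $k>0$, then $D$ has a nowhere vanishing section, which splits off an orthogonal summand $1+L_m$. We may thus take $k=0$. Then $D$ reduces to $\Sp(3)\U(1)$, with $Q=\RM\oplus L_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Let $N$ be ten times the integer of Lemma \ref{move}. By that lemma and Lemma \ref{stable}, for all $k,m\in\ZM$ there is a quaternionic bundle $\TT$ of rank $12$, stably isomorphic to $\T M$, with
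$$u=u'+\bigl((m+kN)x+my\bigr)z,\qquad u':=\tfrac14(x+y)^2+Nx^2.$$
We have $2S_j=4x^{2j}+4y^{2j}-(x+y)^{2j}$ for $j\ge1$. The derivative at $u'$ of the cubic in Lemma \ref{euler} is
$$S_1^2-3S_2+28u'S_1-132u'^2=-4\bigl((4+40N)x^3y+(7+6N)x^2y^2+4xy^3\bigr).$$
Since $z^2=0$ and $\dim Z=10$, the Euler number of $\TT$ is
$$\pm4\bigl(2m(11+26N)+kN(11+6N)\bigr).$$
As $N$ is divisible by $10$ and prime to $11$, the greatest common divisor of $2(11+26N)$ and $N(11+6N)$ is $2$. We can thus choose $k$, $m$ and the orientation of $\TT$ so that its Euler number is $24=\chi(M)$. Stably isomorphic oriented bundles of rank $12$ over a closed connected oriented $12$-manifold are isomorphic if their Euler numbers agree. Hence $\TT\cong\T M$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

The first lemma is an elementary instance of the rigidity of maps between classifying spaces studied in \cite{am}. We use the notation of Section \ref{large}.

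\begin{Lemma}\label{rigid}
Let $W\in\hat R$ have augmentation $2$ and satisfy $\psi^2W=W^2-2e^c$, where $c\in\Lambda\otimes\ZM_2$. Then $W=e^{(c-v)/2}(1+e^v)$ for some $v\in\Lambda\otimes\ZM_2$ congruent to $c$ modulo $2$.
\end{Lemma}
\begin{proof}
Embed $\hat R$ in $\QM_2[[t_1,\dots,t_r]]$. The series $f:=e^{-c/2}W$ satisfies $f(0)=2$ and $f(2t)=f(t)^2-2$. Comparing homogeneous parts shows that $f$ is determined by its quadratic part $u$, so $f=2\cosh\sqrt u$.

Let $\xi:\Lambda\to\ZM$ be linear, and let $\mu$ be the measure on $\ZM_2$ obtained by pushing $W$ forward. Then $\int g\,d\mu=g(a_+)+g(a_-)$ for every polynomial $g$, where $a_\pm=\frac12c(\xi)\pm\sqrt{u(\xi)}$. The polynomial $p(a):=(a-a_+)(a-a_-)$ has coefficients in $\QM_2$, and $\int pg\,d\mu=0$ for all polynomials $g$, hence for all continuous $g$. If $p$ had no zero in $\ZM_2$, the choice $g=1/p$ would give $2=0$. So $a_\pm\in\ZM_2$, and $4u(\xi)$ is the square of $a_+-a_-\equiv c(\xi)\pmod2$.

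By density, the quadratic form $u$ takes only square values on $\QM_2^r$. If its rank were at least $2$, it would then take the value $1$ on two orthogonal vectors, and the non-square value $2$ on their sum. Thus $4u=v^2$ for a linear form $v$, which by the above is integral and congruent to $c$ modulo $2$.
\end{proof}

The second lemma is a standard application of obstruction theory.

\begin{Lemma}\label{move}
There is a positive integer $N$ prime to $11$ with the following property. Let $\TT$ be a quaternionic bundle of rank $12$ over a finite complex $X$ of dimension at most $12$, and let $b\in H^4(X;\ZM)$. Then $\TT$ is stably isomorphic to a quaternionic bundle $\TT'$ of rank $12$ with $p_1(Q')=p_1(Q)+Nb$.
\end{Lemma}
\begin{proof}
Let $Y:=K(\ZM,4)$, with fundamental class $\iota$. The stable class of the bundle and $p_1(Q)$ define a map $B(\Sp(3)\Sp(1))\to B\SO\times Y$ between simply connected spaces. It induces isomorphisms on $\pi_j\otimes\ZM_{(11)}$ for $j\le12$, by Bott periodicity and because $\pi_j(\SM^3)$ is finite without $11$-torsion for $3<j<22$. The homotopy groups $\pi_j$ of its fibre are therefore finite of order prime to $11$ for $j\le11$.

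Let $f_N:X\times Y\to B\SO\times Y$ be given by $\TT$ and $p_1(Q)+N\iota$. It has a given lift over $X\times\{*\}$. The obstructions to extending this lift along the Moore--Postnikov tower lie in the groups
$$H^{j+1}(X\times Y,X\times\{*\};\pi_j).$$
For a prime $p$, the ring $H^*(Y;\ZM/p)$ is generated by the images of $\iota$ under Steenrod operations. Multiplication by $p$ on $Y$ thus kills its reduced part, and hence $H^*(X\times Y,X\times\{*\};\ZM/p)$. By induction on a composition series, multiplication by $|\pi_j|$ on $Y$ kills the $j$-th obstruction group. So for $N:=\prod_{j\le11}|\pi_j|$, the map $f_N$ lifts through all stages with $j\le11$. After composition with $(\mathrm{id},b):X\to X\times Y$, the remaining obstructions vanish for dimensional reasons.
\end{proof}

\end{document}
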